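\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Binary sequences with constant autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05B10; Secondary: 11A15, 11N36, 94A55}

\begin{document}

\begin{abstract}
It is conjectured that a binary sequence with all out-of-phase periodic
autocorrelations equal to $1$ has period at most $13$. The period of such a
sequence is necessarily of the form $2u^2+2u+1$. We do not prove the
conjecture in full, but we prove it for all $u\le N$ with at most
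$O(N/(\log N)^2)$ exceptions, and with an arbitrary abelian group in place of
the cyclic one. We obtain bounds of the same kind for every other positive
value of the autocorrelation. The argument combines self-conjugacy and
biquadratic reciprocity with sieves on the integers and on $\SL_2(\Z)$.
\end{abstract}

\maketitle

\section{Background and Motivation}

Let $G$ be an abelian group of order $v>1$. A function
$f\colon G\to\{-1,1\}$ has \emph{constant autocorrelation $d$} if
\begin{equation}\label{e:def}
  \sum_{x\in G}f(x)f(x+t)=d,\qquad t\in G\setminus\{0\}.
\end{equation}
For $G$ cyclic, $f$ is a binary sequence of period $v$; the surveys
\cite{JP,S} describe what is known about such sequences. They are plentiful
for $d=-1$, the Legendre symbol modulo a prime congruent to $3$ modulo $4$
being the classical source. The case $d=0$ is the circulant Hadamard
conjecture, a proof of which was recently announced in \cite{O}.

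For $d=1$, summing \eqref{e:def} over $t$ shows that $2v-1$ is a square, so
that
\begin{equation}\label{e:v}
  v=u^2+(u+1)^2
\end{equation}
with an integer $u\ge1$. One of the two level sets of $f$ is then a
$(v,u^2,u(u-1)/2)$-difference set, and the matrix $(f(x-y))$ attains Barba's
bound for the determinant of a $\pm1$-matrix of odd order. Sequences exist
for $v=5$ and $v=13$, and the following question is expected to have a
negative answer.

\smallskip
\begin{quotation}
\emph{Is there a binary sequence with constant autocorrelation $1$ whose
period exceeds $13$?}
\end{quotation}
\smallskip

Eliahou and Kervaire \cite{EK} and Broughton \cite{B} excluded
$3\le u\le100$, and further non-existence criteria for various $d$ were given
by Niu, Cao, and Feng \cite{NCF}. Biquadratic reciprocity was first applied
to these parameters in \cite{B}. For $v$ prime, Lev and Sonn \cite{LS} used
it to restrict the prime divisors of $u$ and $u+1$.

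We leave the question open, and bound instead the number of possible
exceptions, as Peluse \cite{P} did for the prime power conjecture on planar
difference sets. We are not aware of an earlier bound of this kind for the
present problem.

\section{Summary of Results}

The letters $p,q$, and $\ell$ always denote primes, and $p\,\|\,m$ means that
$p\mid m$ and $p^2\nmid m$. The multiplicative order of $q$ modulo $\ell$ is
written $\ord_\ell(q)$.

We call an integer $u\ge1$ \emph{realizable} if some abelian group of order
\eqref{e:v} carries a function with constant autocorrelation $1$.

\begin{theorem}\label{t:main}
The number of realizable $u\le N$ is $O(N/(\log N)^2)$.
\end{theorem}

In general, \eqref{e:def} implies that $v\equiv d\pmod 4$, since the product
of the summands is $1$, and that $(d+1)v-d$ is the square of $\sum_xf(x)$. If
$d>0$ is even, then a character of order $2$ shows that $v-d$ is a square as
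well, and the resulting Pell equation leaves only $O_d(\log X)$ orders
$v\le X$. If $d>0$ is odd, then the number of orders $v\le X$ meeting the two
conditions grows like $\sqrt X$. Almost all of them can be excluded.

\begin{theorem}\label{t:general}
Let $d\ge3$ be odd. The number of $v\le X$ such that some abelian group of
order $v$ carries a function with constant autocorrelation $d$ is
$$ O_d\big(\sqrt X\,\log\log X/(\log X)^2\big) $$
if $d$ is not a square, and $O_d\big(\sqrt X/\log X\big)$ if $d$ is a square.
\end{theorem}

Throughout, $n:=(v-d)/4$; thus, $n=u(u+1)/2$ when $d=1$. Besides the counting
conditions above, the only property of $f$ that we use is the self-conjugacy
test of Mann \cite{M} and Turyn \cite{T}, in the following form.

\begin{lemma}\label{l:mann}
Suppose that \eqref{e:def} holds and $n>0$. Let $\ell\mid v$ and $q\mid n$ be
distinct primes. If $q$ divides $n$ to an odd power, or if $v=\ell$, then
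$\ord_\ell(q)$ is odd.
\end{lemma}

That the realizable integers have density zero follows from
Lemma~\ref{l:mann} without much effort; the point of Theorem~\ref{t:main} is
the exponent $2$. Heuristically, the lemma can give no more, since one
expects $\gg N/(\log N)^2$ integers $u\le N$ to pass this test.

Multiplying the conditions of the lemma over all $\ell\mid v$ produces
restrictions in which the factorization of $v$ no longer appears. We write
$u_o$ for the odd one, and $u_e$ for the even one, of the numbers $u$ and
$u+1$.

\begin{theorem}\label{t:recip}
Let $u$ be realizable, and let $q$ be an odd prime dividing $n$ to an odd
power.
\begin{itemize}
\item[i)] If $n$ is odd, then $q\equiv1,3\pmod 8$ when $q\mid u_o$, and
  $q\equiv1\pmod4$ when $q\mid u_e$.
\item[ii)] If $n$ is even, then $q\equiv\pm1\pmod8$ when $q\mid u_o$.
\end{itemize}
Moreover, if $u$ is realizable and $v$ is prime, then $n$ is odd.
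\end{theorem}

For $v$ prime this is due to Lev and Sonn
\cite[Corollary~3 and Theorem~5]{LS}, who state it for difference sets of a
special shape, but whose argument does not depend on that shape. We need
composite $v$ as well.

Theorem~\ref{t:main} is the sum of three estimates. In all of them $N$ is
large, $v$ is given by \eqref{e:v}, and $\ell$ is the least prime factor of
$v$.

\begin{proposition}\label{p:prime}
There are $O(N/(\log N)^2)$ realizable $u\le N$ with $v$ prime.
\end{proposition}

\begin{proposition}\label{p:small}
There are $O(N/(\log N)^2)$ realizable $u\le N$ with $\ell\le N^{1/20}$.
\end{proposition}

\begin{proposition}\label{p:large}
There are $O(N/(\log N)^2)$ realizable $u\le N$ with $v$ composite and
$\ell>N^{1/20}$.
\end{proposition}

A case division according to the factorization of $v$ is also the plan of
\cite{P}. Proposition~\ref{p:large} is the delicate case: for $n$ even,
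Theorem~\ref{t:recip} yields only the exponent $3/2$, while $\ell$ can be too
large to be fixed before sieving. We treat it by writing the factorization of
$v$ as a matrix in $\SL_2(\Z)$ and counting matrices with Kloosterman sums, a
device going back to Hooley \cite{H}.

Lemma~\ref{l:mann} and Theorem~\ref{t:recip} are proved in
Section~\ref{s:alg}. Section~\ref{s:sieve} collects the analytic tools. The
three propositions occupy Sections~\ref{s:prime}--\ref{s:large}, and
Theorem~\ref{t:general} is proved in Section~\ref{s:general}.

\section{Reciprocity: the Proofs of Lemma~\ref{l:mann} and
  Theorem~\ref{t:recip}}\label{s:alg}

\begin{proof}[Proof of Lemma~\ref{l:mann}]
Let $D:=\{x\in G\colon f(x)=-1\}$, let $\zeta$ be a primitive $\ell$th root
of unity, and let $\psi$ be a character of $G$ of order $\ell$. By
\eqref{e:def} we have $|\sum_xf(x)\psi(x)|^2=v-d$. Hence
$\alpha:=\sum_{x\in D}\psi(x)\in\Z[\zeta]$ satisfies $\alpha\bar\alpha=n$.

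Suppose that $\ord_\ell(q)$ is even. Then $-1$ is a power of $q$ modulo
$\ell$, so complex conjugation fixes every prime ideal of $\Z[\zeta]$ above
$q$. At each of these ideals, $\alpha$ and $\bar\alpha$ have the same
valuation. As $q$ is unramified, it follows that $q$ divides $n$ to an even
power, and that $q\mid\alpha$.

If $v=\ell$, then we can identify $G$ with $\Z/\ell\Z$ so that
$\alpha=\sum_{x\ne0}(1_D(x)-1_D(0))\zeta^x$. The powers $\zeta^x$ with
$x\ne0$ form an integral basis, so $q\mid\alpha$ makes $1_D$ constant. This
gives $n=0$, a contradiction.
\end{proof}

For an odd prime $q$, let $q^*:=(-1)^{(q-1)/2}q$. The next lemma is a
classical case of the biquadratic reciprocity law. We include the derivation
to fix the normalization.

\begin{lemma}\label{l:quartic}
Let $\varpi\in\Z[i]$ have odd real part, even imaginary part, and prime norm
$\ell$. There is a character $\chi$ of order $4$ modulo $\ell$ such that for
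every odd prime $q\ne\ell$,
$$ \chi(q^*)\equiv(\varpi/\bar\varpi)^{(q^*-1)/4}\pmod q. $$
\end{lemma}

\begin{proof}
The Gauss sum $\gamma(\chi)$ of a character of order $4$ satisfies
$\gamma(\chi)^4=\ell J^2$, where the Jacobi sum $J=J(\chi,\chi)$ has norm
$\ell$ and odd real part \cite[Chapter~9, \S9]{IR}. Replacing $\chi$ with
$\bar\chi$ if necessary, we have $J=\pm\varpi$, and so
$\gamma(\chi)^4=\varpi^4\cdot\bar\varpi/\varpi$. All congruences below are
modulo $q$.

If $q\equiv1\pmod4$, then $\gamma(\chi)^q\equiv\bar\chi(q)\gamma(\chi)$ and
$\varpi^{q-1}\equiv1$. Therefore
$\bar\chi(q)\equiv\gamma(\chi)^{q-1}\equiv(\bar\varpi/\varpi)^{(q-1)/4}$.

If $q\equiv3\pmod4$, then $\gamma(\chi)^q\equiv\chi(q)\gamma(\bar\chi)$ and
$\varpi^{q+1}\equiv\ell$. Since $\gamma(\chi)\gamma(\bar\chi)=\chi(-1)\ell$,
we get
$\chi(-q)\ell\equiv\gamma(\chi)^{q+1}\equiv\ell(\bar\varpi/\varpi)^{(q+1)/4}$.
\end{proof}

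Every prime $\ell$ dividing \eqref{e:v} is congruent to $1$ modulo $4$, and
$v=4n+1$ is co-prime with $n$. A residue of odd order is a fourth power.
Hence for realizable $u$, Lemma~\ref{l:mann} gives
\begin{equation}\label{e:fourth}
  \text{$q$ is a fourth power modulo every prime $\ell\mid v$}
\end{equation}
whenever $q$ divides $n$ to an odd power.

\begin{proof}[Proof of Theorem~\ref{t:recip}]
Let $\beta:=u_o+iu_e$. As $\gcd(u_o,u_e)=1$ and $\beta\equiv1\pmod2$, we can
write $\beta=\pm\varpi_1\cdots\varpi_r$, where each $\varpi_j\equiv1\pmod2$
has prime norm $\ell_j$, and $v=\ell_1\cdots\ell_r$. Let $\chi_j$ be the
corresponding characters from Lemma~\ref{l:quartic}. By \eqref{e:fourth} we
have $\chi_j(q)=1$ for each $j$, while
$$ \prod_j\chi_j(-1)=\prod_j(-1)^{(\ell_j-1)/4}=(-1)^{(v-1)/4}=(-1)^n. $$
Multiplying the $r$ congruences of Lemma~\ref{l:quartic}, we obtain
$$ \leg{-1}{q}^{\!n}\equiv(\beta/\bar\beta)^{(q^*-1)/4}\pmod q. $$
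If $q\mid u_e$, then $\beta\equiv\bar\beta$ and the right-hand side is
congruent to $1$. If $q\mid u_o$, then $\beta\equiv-\bar\beta$ and the
right-hand side is congruent to $(-1)^{(q^*-1)/4}=\leg2q$. This proves i)
and~ii).

Finally, let $v$ be prime. By Lemma~\ref{l:mann}, all prime divisors of $n$
have odd order modulo $v$. If $2$ were one of them, then $4n\equiv-1\pmod v$
would have odd order too, which is absurd.
\end{proof}

\section{Two Analytic Lemmas}\label{s:sieve}

We use Selberg's sieve in a form that allows fractional weights.

\begin{lemma}\label{l:sieve}
Let $z\ge1$, let $\cP$ be a set of primes in $(100,z]$, and let $g$ be a
multiplicative function with $0\le g(p)\le10/p$ for $p\in\cP$. Let $\cA$ be a
finite set, let $e_p\colon\cA\to[0,1]$ for $p\in\cP$, and let $X>0$. For
squarefree $t$ composed of primes from $\cP$, define $r_t$ by
$$ \sum_{a\in\cA}\prod_{p\mid t}e_p(a)=g(t)X+r_t. $$
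Then, with an absolute implied constant,
$$ \sum_{a\in\cA}\prod_{p\in\cP}(1-e_p(a))
   \ll X\exp\Big(-\sum_{p\in\cP}g(p)\Big)+\sum_{t\le z^2}t\,|r_t|. $$
\end{lemma}

\begin{proof}
Selberg's construction \cite[Chapters~3 and~4]{HR} gives real numbers
$\Lambda_t$, supported on the squarefree $t\le z^2$ composed of primes from
$\cP$, such that $|\Lambda_t|\le3^{\omega(t)}\le t$,
$\sum_t\Lambda_tg(t)\ll\prod_{p\in\cP}(1-g(p))$, and
$$ \prod_{p\in\cP}(1-x_p)\le\sum_t\Lambda_t\prod_{p\mid t}x_p $$
whenever all $x_p\in\{0,1\}$. Both sides of the last inequality are affine in
each variable, so it holds for all $x_p\in[0,1]$. Substitute $x_p=e_p(a)$ and
sum over $a\in\cA$.
\end{proof}

\begin{corollary}\label{c:ap}
Suppose that for each $p\in\cP$, the function $e_p\colon\Z\to[0,1]$ has
period $p^2$ and mean value $g(p)\le10/p$. If $k$ has no prime factors in
$\cP$, then for every integer $m_0$ and every $N>0$,
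$$ \sum_{\substack{1\le m\le N\\ m\equiv m_0\ (\mathrm{mod}\ k)}}
   \prod_{p\in\cP}(1-e_p(m))
   \ll\frac Nk\exp\Big(-\sum_{p\in\cP}g(p)\Big)+z^8. $$
\end{corollary}

Indeed, with $X=N/k$ the Chinese remainder theorem gives $r_t\ll t^2$.

In most of our applications $e_p$ is the indicator of a condition modulo
$p^2$. We then say that this condition is \emph{excluded}, and call $g(p)$
its \emph{density}.

The second lemma is also standard. It concerns a subgroup rather than a
coset, and for this reason it is not affected by exceptional zeros.

\begin{lemma}\label{l:subgroup}
Let $k\ge3$, and let $H$ be a subgroup of index $h$ in $(\Z/k\Z)^\times$. For
$3\le y\le z$,
$$ \sum_{\substack{y<p\le z\\ p\bmod k\,\in H}}\frac1p
   \le\frac1h\log\frac{\log z}{\log y}
   +O\Big(1+\frac{\log k}{\log y}\Big). $$
\end{lemma}

\begin{proof}
Put $\sigma_x:=1+1/\log x$. For every character $\chi$ modulo $k$ and every
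$x\ge3$, Mertens' estimates give
$\re\sum_{p\le x}\chi(p)/p=\log|L(\sigma_x,\chi)|+O(1)$. If $\chi$ is
non-principal, then $-\re(L'/L)(\sigma,\chi)\le c\log k$ for $1<\sigma\le2$,
with an absolute constant $c$ \cite[Chapter~14]{D}. Integrating from
$\sigma_z$ to $\sigma_y$ we get
$$ \re\sum_{y<p\le z}\frac{\chi(p)}p\le c\,\frac{\log k}{\log y}+O(1). $$
For the principal character the sum is at most $\log(\log z/\log y)+O(1)$.
Now average over the $h$ characters trivial on $H$.
\end{proof}

In the rest of the paper, $z:=N^{1/20}$ unless another sieving limit is
specified.

\section{Groups of Prime Order: the Proof of Proposition~\ref{p:prime}}
\label{s:prime}

The residue of $u$ modulo $4$ determines the parity of $n$, and also which of
$u$ and $u+1$ is $u_o$. Once this residue is fixed, the conditions
\begin{equation}\label{e:three}
  p\mid v,\qquad p\,\|\,u_e,\qquad p\,\|\,u_o
\end{equation}
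are, for $p>100$, mutually exclusive conditions on $u$ modulo $p^2$. The
first has density $2/p$ if $p\equiv1\pmod4$, and density $0$ otherwise. Each
of the other two has density $1/p-1/p^2$.

Let $u$ be realizable with $v$ prime. We may assume $u>z$, so that $v>z$. By
Theorem~\ref{t:recip}, $n$ is odd, and for $100<p\le z$ we can exclude
\begin{itemize}
\item[--] $p\mid v$ for all $p$;
\item[--] $p\,\|\,u_e$ for $p\equiv3\pmod4$;
\item[--] $p\,\|\,u_o$ for $p\equiv5,7\pmod8$.
\end{itemize}
The excluded densities add up to
$\big(1+\frac12+\frac12\big)\log\log z+O(1)$, and the proposition follows
from Corollary~\ref{c:ap} with $k=4$. \qed

\section{A Small Prime Factor: the Proof of Proposition~\ref{p:small}}
\label{s:small}

By Corollary~\ref{c:ap}, only $O(N/(\log N)^2)$ integers $u\le N$ have no
prime $q\in(100,z]$ with $q\,\|\,n$. For each of the remaining integers,
let $q$ be the least such prime. Given distinct primes $\ell,q\le z$ with
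$\ell\equiv1\pmod4$ and $q>100$, denote by $T(\ell,q)$ the number of
realizable $u\le N$ with these values of $\ell$ and $q$. We have to show that
$\sum T(\ell,q)\ll N/(\log N)^2$.

The integers counted by $T(\ell,q)$ lie in $16$ residue classes modulo
$4\ell q$. Fix one of them. For $p\in(100,z]\setminus\{\ell,q\}$, the
minimality of $\ell$ and $q$, together with \eqref{e:fourth} and
Theorem~\ref{t:recip}, allows us to exclude
\begin{itemize}
\item[--] $p\mid v$ if $p<\ell$, or if $\leg qp=-1$;
\item[--] both $p\,\|\,u_e$ and $p\,\|\,u_o$ if $p<q$, or if $p$ is not a
  fourth power modulo $\ell$;
\item[--] $p\,\|\,u_o$ if $p$ lies outside a certain subgroup of index $2$ in
  $(\Z/8\Z)^\times$, determined by the parity of $n$.
\end{itemize}

Let $y:=\max\{\ell,q\}$, and consider first the primes $p>y$. Those
$p\equiv1\pmod4$ for which $p\mid v$ is not excluded lie in a subgroup of
index $4$ modulo $4q$. Those for which $p\,\|\,u_e$ is not excluded lie in a
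subgroup of index $4$ modulo $\ell$, and those for which $p\,\|\,u_o$ is not
excluded lie in a subgroup of index $8$ modulo $8\ell$. Since
$2\big(\frac12-\frac14\big)+\frac34+\frac78=\frac{17}8$,
Lemma~\ref{l:subgroup} gives
$$ \sum_{y<p\le z}g(p)\ge\frac{17}8\log\frac{\log z}{\log y}-O(1). $$
For the smaller primes,
$$ \sum_{p\le y}g(p)\ge\log\log\ell+2\log\log q
   +\sum_{\substack{q<p<\ell\\ (p/\ell)=-1}}\frac2p-O(1). $$
As $\leg p\ell=\leg\ell p$, Corollary~\ref{c:ap} yields
\begin{equation}\label{e:T}
  T(\ell,q)\ll\frac{N\,F_q(\ell)}{\ell q\,\log\ell\,(\log q)^2}
     \Big(\frac{\log y}{\log z}\Big)^{17/8}+z^8,
\end{equation}
where
$$ F_q(\ell):=\prod_{\substack{q<p<\ell\\ (\ell/p)=-1}}\Big(1-\frac2p\Big). $$
The terms $z^8$ contribute at most $z^{10}=N^{1/2}$ in total.

If $\ell<q$, then $F_q(\ell)=1$. The main terms of \eqref{e:T} for these
pairs add up to at most
$$ \frac N{(\log z)^{17/8}}\sum_\ell\frac1{\ell\log\ell}
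   \sum_{q\le z}\frac{(\log q)^{1/8}}q\ll\frac N{(\log z)^2}. $$

For the pairs with $\ell>q$ we need the mean value estimate
\begin{equation}\label{e:F}
  \sum_{M<\ell\le2M}F_q(\ell)\ll\frac{M\log q}{(\log M)^2},\qquad M\ge q.
\end{equation}
To prove it, for $100<p\le M^{1/20}$ put $e_p(m):=1$ if $p\mid m$, put
$e_p(m):=2/p$ if $p>q$ and $\leg mp=-1$, and put $e_p(m):=0$ otherwise. Then
$F_q(\ell)\le\prod_p(1-e_p(\ell))$ for every prime $\ell>M$. The mean value
of $e_p$ is $1/p$ for $p\le q$, and $2/p-1/p^2$ for $p>q$. These mean values
add up to at least $2\log\log M-\log\log q-O(1)$. Hence \eqref{e:F} follows
from Corollary~\ref{c:ap}, applied to the integers $m\le2M$ with the sieving
limit $M^{1/20}$.

Using \eqref{e:F} for $M=2^jq<z$ with $j\ge0$, we get
$$ \sum_{q<\ell\le z}\frac{F_q(\ell)(\log\ell)^{9/8}}{\ell}
   \ll\log q\sum_M(\log M)^{-7/8}\ll(\log z)^{1/8}\log q. $$
The main terms of \eqref{e:T} with $\ell>q$ therefore contribute
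$$ \ll\frac N{(\log z)^2}\sum_q\frac1{q\log q}\ll\frac N{(\log z)^2}, $$
as required. \qed

\section{Large Prime Factors Only: the Proof of Proposition~\ref{p:large}}
\label{s:large}

In this section $d$ denotes a matrix entry. For real $2\le A\le C$, let
$$ \cA(A,C):=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z)\colon
   A/2<a\le A,\ |b|\le A,\ |c|\le C\right\}. $$
We first show that this set is equidistributed in residue classes.

\begin{lemma}\label{l:matrices}
There is a number $X$ with $0<X\ll AC$, depending only on $A$ and $C$, such
that for all $Q\ge1$ and $\varepsilon>0$, every element of $\SL_2(\Z/Q\Z)$ is
the reduction of
$$ \frac X{|\SL_2(\Z/Q\Z)|}
   +O_\varepsilon\big(CA^{1/2}(AQ)^\varepsilon\big) $$
matrices from $\cA(A,C)$.
\end{lemma}

\begin{proof}
Let $a_0,b_0,c_0,d_0$ be the entries of the given element. Fix
$a\in(A/2,A]$ with $a\equiv a_0\pmod Q$, and write $a=a_1a_2$, where all
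prime factors of $a_1$ divide $Q$, and $\gcd(a_2,Q)=1$. A pair $(b,c)$
extends to a matrix in the given class, necessarily unique, if and only if it
reduces modulo $aQ$ to an element of
$$ V:=\{(b,c)\colon b\equiv b_0,\ c\equiv c_0\ (\mathrm{mod}\ Q),\quad
   bc\equiv ad_0-1\ (\mathrm{mod}\ aQ)\}. $$

By the Chinese remainder theorem, $V=V_1\times V_2$, where $V_1$ is a set of
pairs modulo $a_1Q$, and $V_2$ is the set of solutions of
$bc\equiv-1\pmod{a_2}$. We claim that $|V_1|=a_1$. Let $p\mid Q$, and let
$p^i$ and $p^j$ be the exact powers of $p$ in $a$ and $Q$, respectively. If
$i=0$, then $(b_0,c_0)$ is the only solution modulo $p^j$. If $i>0$, then
$p\nmid b_0$. Each of the $p^i$ lifts of $b_0$ modulo $p^{i+j}$ then
determines $c$, and this $c$ is congruent to $c_0$ modulo $p^j$. The claim
follows, and so $|V|=a_1\varphi(a_2)$.

Write $e(x):=e^{2\pi ix}$. The number of pairs $(b,c)$ with $|b|\le A$ and
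$|c|\le C$ that reduce into $V$ is
$$ \sum_{-aQ/2<h,k\le aQ/2}\alpha_h\beta_kS(h,k),\qquad
   S(h,k):=\sum_{(b,c)\in V}e\Big(\frac{hb+kc}{aQ}\Big), $$
where
\begin{align*}
 \alpha_h&:=\frac1{aQ}\sum_{|b|\le A}e\Big(\frac{-hb}{aQ}\Big)
     \ll\frac1{1+|h|},\\
 \beta_k&:=\frac1{aQ}\sum_{|c|\le C}e\Big(\frac{-kc}{aQ}\Big)
     \ll\frac{C/A}{1+|k|}.
\end{align*}
The sum $S(h,k)$ is the product of a sum with $a_1$ terms and a Kloosterman
sum modulo $a_2$. Weil's bound \cite[Corollary~11.12]{IK} gives
$$ |S(h,k)|\le a_1\,\tau(a_2)\,a_2^{1/2}\gcd(h,k,a_2)^{1/2}, $$
where $\tau$ is the divisor function. Since
$\sum_{1\le h\le aQ}\gcd(h,a_2)^{1/2}/h\ll\tau(a_2)\log(2aQ)$, the terms with
$(h,k)\ne(0,0)$ contribute
$O_\varepsilon\big((C/A)(aa_1)^{1/2}(AQ)^{\varepsilon/2}\big)$. Also,
$$ \sum_{a\le A}a_1^{1/2}\le A\prod_{p\mid Q}\big(1-p^{-1/2}\big)^{-1}
   \ll_\varepsilon AQ^{\varepsilon/2}. $$
Summed over $a$, these terms are therefore within the stated error.

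Let $B:=(2\lfloor A\rfloor+1)(2\lfloor C\rfloor+1)$. The term $h=k=0$ equals
$$ \frac{B\,a_1\varphi(a_2)}{a^2Q^2}
   =\frac B{aQ^2}\sum_{\substack{t\mid a\\ \gcd(t,Q)=1}}\frac{\mu(t)}t. $$
For $t\le A$ co-prime with $Q$, the sum of $1/a$ over the multiples $a$ of
$t$ in $(A/2,A]$ with $a\equiv a_0\pmod Q$ is $(\log2)/(tQ)+O(1/A)$. Hence
the terms $h=k=0$ add up to
$$ \frac{B\log2}{Q^3}\prod_{p\nmid Q}\Big(1-\frac1{p^2}\Big)+O(C\log A). $$
As $|\SL_2(\Z/Q\Z)|=Q^3\prod_{p\mid Q}(1-p^{-2})$, the lemma holds with
$X:=6\pi^{-2}B\log2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:large}]
Since $v$ is composite, we have $z<\ell\le\sqrt v\le2N$. This range is covered
by $O(\log N)$ intervals $(M,2M]$ with $z\le M<2N$. It suffices to show that
each of them accounts for $O(N/(\log N)^3)$ realizable integers $u\le N$.

Let $u$ be such an integer, and put $s:=2u+1$, so that $s^2+1=2v$ and
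$s^2-1=8n$. Then $s+i$ is divisible by a Gaussian prime of norm $\ell$.
Choosing a suitable associate, we can write $s+i=(a-bi)(c+di)$ with
$a^2+b^2=\ell$ and $a>|b|$. Thus,
$$ ad-bc=1,\qquad ac+bd=s,\qquad c^2+d^2=2v/\ell\le8N^2/M. $$
The matrix with entries $a,b,c,d$ therefore belongs to $\cA:=\cA(A,C)$, where
$A:=\sqrt{2M}$ and $C:=3N/\sqrt M\ge A$. Distinct $u$ give distinct matrices.

We sieve $\cA$ by the primes $p\in(100,w]$, where $w:=N^{1/4000}$, excluding
the two conditions
\begin{itemize}
\item[i)] $p\mid(a^2+b^2)(c^2+d^2)$;
\item[ii)] $p\,\|\,(ac+bd)^2-1$ and $\leg{a^2+b^2}p=-1$.
\end{itemize}
The matrix attached to $u$ survives. Indeed, i) fails because $p<\ell$. If
$p\,\|\,s^2-1$, then $p\,\|\,n$, and \eqref{e:fourth} gives
$\leg\ell p=\leg p\ell=1$, so ii) fails as well.

The two conditions are mutually exclusive, because
$(a^2+b^2)(c^2+d^2)=(ac+bd)^2+1$ on $\SL_2$. We compute their densities in
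$\SL_2(\Z/p^2\Z)$. The rows of a uniformly random matrix give a uniformly
random ordered pair of distinct points of the projective line modulo $p$. The
form $x^2+y^2$ vanishes at two points of this line if $p\equiv1\pmod4$, and
at none otherwise. Hence i) has density $4/p+O(p^{-2})$ in the first case and
$0$ in the second.

Next, $a^2+b^2$ is a quadratic non-residue with probability $1/2+O(1/p)$.
Given such a first row, the possible second rows differ by its multiples, so
$ac+bd$ is uniformly distributed modulo $p^2$. Hence ii) has density
$1/p+O(p^{-2})$. The total density $g(p)$ is at most $6/p$, and
$$ \sum_{100<p\le w}g(p)=3\log\log w+O(1). $$

For squarefree $t\le w^2$, apply Lemma~\ref{l:matrices} with $Q=t^2$ and sum
over at most $t^6$ residue classes. We have $X\ll N$ and
$CA^{1/2}\ll NM^{-1/4}\le N^{1-1/80}$, so the remainders in
Lemma~\ref{l:sieve} satisfy $r_t\ll t^6N^{1-1/100}$. By that lemma, the
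number of surviving matrices is
$$ \ll\frac N{(\log w)^3}+w^{16}N^{1-1/100}\ll\frac N{(\log N)^3}. $$
This proves the proposition, and with it Theorem~\ref{t:main}.
\end{proof}

\section{Other Values of the Autocorrelation: the Proof of
  Theorem~\ref{t:general}}\label{s:general}

Here $d\ge3$ is again the autocorrelation, and implied constants may depend
on it. We may assume $v>d$. The order $v$ is odd, and it is determined by
$s:=|\sum_xf(x)|$, since
$$ (d+1)v=s^2+d,\qquad 4(d+1)n=s^2-d^2. $$
We therefore count the possible values of $s\le N:=\sqrt{(d+1)X}$.

Call a prime $p$ \emph{good} if $p>100$ and $p\nmid d(d+1)$. For good $p$,
the conditions $p\mid v$ and $p\,\|\,n$ are equivalent to $p\mid s^2+d$ and
$p\,\|\,s^2-d^2$. They are mutually exclusive, with densities
$\big(1+\leg{-d}p\big)/p$ and $2/p-2/p^2$, respectively.

If $p\,\|\,n$ is good, then by Lemma~\ref{l:mann} it is a quadratic residue
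modulo every prime factor of $v$. Since $v\equiv d\pmod{4p}$, the Jacobi
symbols satisfy
\begin{equation}\label{e:jacobi}
  \leg pd=\leg pv=1.
\end{equation}
Put $\theta:=0$ if $d$ is a square, and $\theta:=1$ otherwise.

By Corollary~\ref{c:ap} and \eqref{e:jacobi}, there are
$O(N/(\log N)^{1+\theta})$ values of $s$ for which $v$ has no good prime
factor $\ell\le z$. There are $O(N/(\log N)^2)$ values for which no good
prime $q\le z$ satisfies $q\,\|\,n$. In the remaining cases, let $\ell$ and
$q$ be the least such primes, and let $y:=\max\{\ell,q\}$. Then $s$ lies in
one of four classes modulo $\ell q$. For the other good primes $p\le z$ we
exclude
\begin{itemize}
\item[--] $p\mid v$ if $p<\ell$, or if $\leg qp=-1$;
\item[--] $p\,\|\,n$ if $p<q$, or if $\leg p\ell=-1$, or if $\leg pd=-1$.
\end{itemize}

The equations $\leg{-d}p=\leg qp=1$ define a subgroup of index $4$ modulo
$4dq$, and the equations $\leg p\ell=\leg pd=1$ define a subgroup of index
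$2^{1+\theta}$ modulo $d\ell$. By Lemma~\ref{l:subgroup}, the densities
excluded at the primes $p>y$ add up to at least
$\frac{3+\theta}2\log\frac{\log z}{\log y}-O(1)$. Those at the primes
$p\le y$ add up to at least
$$ \log\log\ell+2\log\log q+\theta\log\frac{\log y}{\log q}-O(1). $$
By Corollary~\ref{c:ap}, the number of values of $s$ with given $\ell$ and
$q$ is
$$ \ll\frac N{\ell q\,\log\ell\,(\log q)^2}
   \Big(\frac{\log q}{\log y}\Big)^{\theta}
   \Big(\frac{\log y}{\log z}\Big)^{(3+\theta)/2}+z^8. $$
As before, the terms $z^8$ contribute $O(N^{1/2})$ in total.

For $\theta=1$ the main term equals
$N/\big(\ell q\,(\log z)^2\log\min\{\ell,q\}\big)$, and its sum over
$\ell,q\le z$ is $O(N\log\log N/(\log N)^2)$.

For $\theta=0$, the pairs with $\ell<q$ contribute $O(N/(\log z)^{3/2})$, and
the pairs with $\ell>q$ contribute
$$ \ll\frac N{(\log z)^{3/2}}\sum_q\frac1{q(\log q)^2}
   \sum_{\ell\le z}\frac{(\log\ell)^{1/2}}\ell\ll\frac N{\log z}. $$
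Both assertions of the theorem follow. \qed

\end{document}
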